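\documentclass[runningheads,envcountsame,envcountsect]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\cA}{\mathcal{A}}

\title{Aligned Drawings without Cutting Corners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
An aligned drawing straightens a plane graph together with an arrangement of
pseudolines that runs through it. Mchedlidze, Radermacher and Rutter proved that
such a drawing exists if the arrangement is stretchable and the alignment
complexity is $(1,0,\bot)$. They asked for all pairs of a number $k$ of
pseudolines and an alignment complexity that guarantee a drawing. We answer this
question completely. For every $k\ge 3$, a drawing is guaranteed exactly for the
complexities that are at most $(1,0,0)$. The positive part follows from a more
general theorem: edges may cross any number of pseudolines, as long as no crossed
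edge cuts a corner of a cell. The realization of the arrangement and a convex
drawing of the outer face can both be prescribed.
\end{abstract}

\section{Introduction}

A straight line through a planar straight-line drawing shows that some vertices
belong together, by passing through them, and that others do not, by separating
them. Which patterns a single line can produce is a topological question. Call a
simple curve that is unbounded in both directions a \emph{pseudoline with respect
to} a plane graph $G$ if every edge either lies on the curve or shares at most one
point with it, namely an endpoint or a crossing. Biedl et al.~\cite{BKM} used such
curves to separate two vertex sets. Da Lozzo et al.~\cite{DDFMR} proved that a
plane graph and one pseudoline can always be straightened together, and
Dujmovi\'c et al.~\cite{DFGMR} showed that the positions of the vertices on the
line can be prescribed.

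Mchedlidze, Radermacher and Rutter~\cite{MRR} introduced the problem for several
lines. A \emph{$k$-aligned graph} $(G,\cA)$ consists of a plane graph $G$ and an
arrangement $\cA$ of $k$ pseudolines with respect to $G$. An \emph{aligned
drawing} $(\Gamma,A)$ is its image under a homeomorphism of the plane that turns
each edge into a segment and each pseudoline into a line. For such a drawing to
exist, $\cA$ has to be \emph{stretchable}, that is, homeomorphic to a line
arrangement $A$. We call $A$ a \emph{realization} of $\cA$. Stretchability is hard
to decide~\cite{Mnev,Shor}, and it is taken as a hypothesis.

The interaction of $G$ and $\cA$ is measured by the \emph{alignment complexity}
$(l_0,l_1,l_2)$. Here an edge with $i$ endpoints on pseudolines is crossed at most
$l_i$ times, and $l_i=\bot$ forbids such edges. The main theorem of~\cite{MRR}
provides aligned drawings for complexity $(1,0,\bot)$. That paper leaves the case
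$(1,0,0)$ open, and its first question asks for all combinations of $k$ and
$(l_0,l_1,l_2)$ that guarantee a drawing.

The closest subsequent work is by Radermacher, Rutter and Stumpf~\cite{RRS}. They
found a $2$-aligned graph of complexity $(\bot,1,\bot)$ without an aligned
drawing, and they obtained drawings for two special kinds of arrangements. If all
pseudolines pass through one point, they draw the \emph{counterclockwise} aligned
graphs, which include those of complexity $(1,0,0)$. If the pseudolines are
pairwise disjoint, they draw all aligned graphs. To our knowledge, complexity
$(1,0,0)$ remained open even for three pseudolines that bound a triangle. The
difficulty is that edges with both ends on pseudolines can slice a cell into
arbitrarily many strips. The edge contractions of~\cite{MRR} then no longer lead
to an instance with one vertex per cell.

We use barycentric drawings~\cite{Tutte,Floater} instead of contractions. It is
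known that their weights can be chosen to keep vertices on prescribed parallel
lines; see Kleist et al.~\cite{KKLSSS}. For an arbitrary arrangement we obtain the
weights from Brouwer's fixed point theorem, and the main work is to exclude
degenerate limits. Continuity and topological arguments have been used for other
drawing problems by Dujmovi\'c et al.~\cite{DFGMR} and by Luo, Wu and
Zhu~\cite{LWZ}.

\smallskip\noindent\textit{Contribution \& Outline.}
Section~\ref{sec:prelim} fixes the notation and defines when a crossed edge
\emph{cuts a corner}. Essentially, this means that it traverses a cell between two
adjacent sides. Section~\ref{sec:negative} gives aligned graphs without aligned
drawings. Section~\ref{sec:drawing} proves our main result: if no edge cuts a
corner, then there is an aligned drawing on every realization of the arrangement
(Theorem~\ref{thm:main}), even with a prescribed convex outer face
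(Theorem~\ref{thm:outer}). This covers complexity $(1,0,0)$ for all stretchable
arrangements. It also covers the theorem of~\cite{RRS} on disjoint pseudolines,
and it allows edges with arbitrarily many crossings, such as those that run along
a row of a grid. Together, the two sections answer the question of~\cite{MRR}
(Theorem~\ref{thm:classification}); see Table~\ref{tab:results}.

\begin{table}
\centering
\begin{tabular}{c|c|l}
\textbf{alignment complexity} & $k$ & \textbf{always drawable}\\ \hline
arbitrary & $1$ & yes~\cite{DDFMR}\\
$(1,0,\bot)$ and $(0,0,0)$ & $\ge1$ & yes~\cite{MRR}\\
$(1,0,0)$ & $\ge 2$, all through one point & yes~\cite{RRS}\\
$(1,0,0)$ & $\ge1$ & yes, Theorem~\ref{thm:100}\\ \hline
$(\bot,1,\bot)$ & $\ge2$ & no~\cite{RRS}\\
$(2,\bot,\bot)$ & $\ge2$ & no, Lemma~\ref{lem:two}, after~\cite{RRS}\\
$(\bot,\bot,1)$ & $\ge3$ & no, Lemma~\ref{lem:three}
\end{tabular}
\medskip
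\caption{Results for stretchable arrangements. The rows decide every combination
of $k$ and an alignment complexity.}
\label{tab:results}
\end{table}

\section{Preliminaries}\label{sec:prelim}

All graphs are finite and simple. Two pseudolines of an arrangement are either
disjoint or cross in a single point, called an \emph{intersection}. The
arrangement is \emph{simple} if any two pseudolines cross and no three have a
common point. The intersections split the pseudolines into open
\emph{pseudosegments}, and the pseudolines split the plane into open
\emph{cells}.

A vertex or an edge is \emph{aligned} if it is contained in a pseudoline. All
other vertices are \emph{free}. A non-aligned edge is \emph{$i$-anchored} if
exactly $i$ of its endpoints are aligned, and \emph{$l$-crossed} if exactly $l$
pseudolines cross its interior. For an aligned edge these terms are used with its
own pseudoline disregarded. (Our drawing theorems will not restrict aligned edges,
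and our counterexamples have none.) An aligned graph has \emph{alignment
complexity} $(l_0,l_1,l_2)$ if every $i$-anchored edge is at most $l_i$-crossed,
where $l_i=\bot$ means that there is no such edge. We use the order
$\bot<0<1<\cdots$, so increasing an entry enlarges the class.

A \emph{crossed edge} is a non-aligned edge that is $l$-crossed for some $l\ge1$.
Its \emph{contacts} are its points on pseudolines, including aligned endpoints. No
two contacts of an edge lie on the same pseudoline.

\begin{definition}
An edge \emph{cuts a corner} if it is a crossed edge and either one of its
contacts is an intersection, or two consecutive contacts lie on pseudosegments
with a common endpoint.
\end{definition}

In particular, aligned edges and $0$-crossed edges never cut a corner, wherever
their endpoints lie.

A \emph{triangulation} is a biconnected plane graph in which every inner face is a
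triangle. A \emph{chord} is an edge that joins two vertices of the outer cycle but
does not belong to it. A \emph{side} of a convex polygon $\Omega$ is a maximal
segment in its boundary $\partial\Omega$. We use the following version of Tutte's
theorem.

\begin{theorem}[Floater~{\cite[Theorem 4.1]{Floater}}]\label{thm:floater}
Let $T$ be a triangulation. Let $p$ map its vertices to the plane, and extend $p$
linearly to the edges and inner faces. Suppose that the outer cycle is mapped
homeomorphically onto the boundary of a convex polygon $\Omega$, and that no chord
is mapped into $\partial\Omega$. Suppose further that the image of each interior
vertex is a convex combination, with positive coefficients, of the images of all
its neighbors. Then $p$ is injective. Thus it is a planar straight-line drawing of
$T$ whose triangles tile $\Omega$.
\end{theorem}

\section{Aligned Graphs without Aligned Drawings}\label{sec:negative}

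The graph of complexity $(\bot,1,\bot)$ in the next lemma, and the inequalities
that rule out a drawing, are due to Radermacher et al.~\cite{RRS}. We repeat their
argument to show that it also applies to complexity $(2,\bot,\bot)$.

\begin{lemma}\label{lem:two}
On two crossing lines there are aligned graphs of complexities $(\bot,1,\bot)$ and
$(2,\bot,\bot)$ that have no aligned drawing.
\end{lemma}

\begin{proof}
Take the coordinate axes, and let $\rho_j$, $j\in\mathbb Z_4$, be the ray at angle
$j\pi/2$. Let $\gamma_j(t)$ be the point with polar angle $(j+t)\pi/2$ and radius
$t+1$. These four spirals are pairwise disjoint. Turn each of them into a path of
two edges, with vertices at $t=0,\frac32,3$ for the first graph and at
$t=-\frac12,\frac32,\frac72$ for the second. Every edge meets each axis once, and
the complexities are as claimed.

Suppose that one of the graphs has an aligned drawing. After an affine map, each
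$\rho_j$ is drawn as itself. For $t=0,1,2,3$ let $P_j^t\in\rho_j$ be the image of
$\gamma_{j-t}(t)$, and let $r_j^t$ be its distance from the origin. Then
$0<r_j^0<r_j^1<r_j^2<r_j^3$. Let $v_j$ be the image of $\gamma_{j-1}(\frac32)$, and
let $\alpha_j,\beta_j>0$ be its coordinates in the directions of $\rho_j$ and
$\rho_{j+1}$.

The points $P_{j-1}^0$, $P_j^1$ and $v_j$ lie on one edge. Hence
\[
 \frac{\alpha_j}{\beta_j}>\frac{\alpha_j}{\beta_j+r_{j-1}^0}
 =\frac{r_j^1}{r_{j-1}^0}>\frac{r_j^0}{r_{j-1}^0},
\]
and so $\prod_j\alpha_j>\prod_j\beta_j$. The points $v_{j-1}$, $P_j^2$ and
$P_{j+1}^3$ lie on one edge in this order, so $r_j^2<\beta_{j-1}$. This edge cuts
off a triangle between $\rho_j$ and $\rho_{j+1}$ that contains $v_j$, so
$\alpha_j<r_j^2$. Thus $\prod_j\alpha_j<\prod_j\beta_j$, a contradiction. \qed
\end{proof}

\begin{lemma}\label{lem:three}
On any three pairwise crossing lines there is an aligned graph of complexity
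$(\bot,\bot,1)$, consisting of six disjoint edges, that has no aligned drawing.
\end{lemma}

\begin{proof}
Let $\rho_j$, $j\in\mathbb Z_6$, be the unbounded pseudosegments in cyclic order.
Any three consecutive ones lie on three different lines. Choose points
$P_j^0,P_j^1,P_j^2$ on $\rho_j$, in this order towards infinity. Draw an edge from
$P_{j-1}^0$ to $P_{j+1}^2$ that crosses $\rho_j$ at $P_j^1$. The cell between
$\rho_j$ and $\rho_{j+1}$ contains the two arcs $P_j^0P_{j+1}^1$ and
$P_j^1P_{j+1}^2$, which we draw disjointly. This gives an aligned graph of the
stated complexity.

Suppose that it has an aligned drawing, and keep the same names for the images.
Since no two of the lines are parallel, they are the zero sets of affine functions
$h_1,h_2,h_3$ whose sum is a constant $c\ge0$. Put $d=-\min(h_1,h_2,h_3)$. On each
$\rho_j$ the function $d$ is positive and increases strictly towards infinity, and
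$h_1,h_2,h_3$ take the values $0$, $-d$ and $c+d$ in some order.

Let $h$ be the one of these functions that vanishes on $\rho_{j+1}$. As $P_j^1$
lies strictly between $P_{j-1}^0$ and $P_{j+1}^2$, we have
$h(P_j^1)=\mu\,h(P_{j-1}^0)\ne0$ with $0<\mu<1$. So either $h=-d$ at both points
or $h=c+d$ at both points. In either case
\[
 d(P_j^1)<d(P_{j-1}^0)<d(P_{j-1}^1).
\]
This cannot hold for all $j\in\mathbb Z_6$. \qed
\end{proof}

\begin{theorem}\label{thm:negative}
Let $\cA$ be any simple stretchable arrangement of $k\ge2$ pseudolines. There are
aligned graphs $(G,\cA)$ of complexities $(\bot,1,\bot)$ and $(2,\bot,\bot)$, and
for $k\ge3$ also of complexity $(\bot,\bot,1)$, that have no aligned drawing.
\end{theorem}

\begin{proof}
We may assume that $\cA$ consists of lines. The graphs of Lemma~\ref{lem:two} fit
into an arbitrarily small neighborhood of an intersection, where they meet no
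third line.

For $k\ge3$, take a line $L$ and an intersection $x\notin L$ closest to $L$. The
two lines through $x$ bound a triangle with $L$. No further line meets this closed
triangle, since it would cross a side incident to $x$ and create a closer
intersection. The graph of Lemma~\ref{lem:three} fits into an arbitrarily small
neighborhood of the triangle.

In each case, deleting the additional lines from an aligned drawing would
contradict the respective lemma. \qed
\end{proof}

\section{Drawing Aligned Graphs}\label{sec:drawing}

All edges in the preceding examples cut a corner. We now show that an aligned
drawing exists whenever there is no such edge.

\subsection{Proof Strategy}

After a homeomorphism, the pseudolines are the lines of the desired realization
$A$, and only the edges remain to be straightened. We do this inside a polygon. A
\emph{framed instance} $(G,A,\Omega)$ consists of an aligned graph $(G,A)$, where
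$A$ is a set of lines, and a compact convex polygon $\Omega$ containing $G$. We
require that every edge either is a segment in $\partial\Omega$ or satisfies the
following three conditions: its interior avoids $\partial\Omega$, its ends do not
lie on a common side of $\Omega$, and it does not cut a corner.

We first extend $G$ to a triangulation $T$ of $\Omega$ in which every crossed edge
is enclosed by two uncrossed paths. We then find new positions that keep each
vertex in its cell or on its pseudosegment and make it a convex combination of its
neighbors. Finally, Theorem~\ref{thm:floater} turns these positions into a
drawing.

Fix a framed instance. We identify each vertex with its initial position. A vertex
is \emph{pinned} if it lies on $\partial\Omega$ or on an intersection. Any other
vertex is \emph{sliding} if it is aligned, and \emph{loose} if it is free. Inside
$\Omega$, the union of $G$, the lines and $\partial\Omega$ is a finite plane
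graph, so new curves can be routed alongside existing ones. We construct two plane
graphs $H$ and $T$ on the same vertex set.

\begin{description}
\item[Step 1.] Place vertices at the corners of $\Omega$, at the intersections in
$\Omega$, and at the ends of each nonempty set $L\cap\Omega$, $L\in A$. This
subdivides only aligned edges and edges in $\partial\Omega$. Add the missing parts
of $\partial\Omega$ as edges.

\item[Step 2.] Let $e=uv$ be a crossed edge, with crossings $c_1,\dots,c_m$ in this
order, and let $R_i$ be the line through $c_i$. On the pseudosegment of $c_i$,
place new vertices $a_i$ and $b_i$ immediately to the left and to the right of
$e$. Set $a_0=b_0=u$ and $a_{m+1}=b_{m+1}=v$. Replace $e$ by its \emph{ladder},
which consists of the \emph{rails} $a_0a_1\cdots a_{m+1}$ and
$b_0b_1\cdots b_{m+1}$, drawn alongside $e$, and the \emph{rungs}
$a_ib_i\subset R_i$, $1\le i\le m$. The interior of each rail edge lies in a cell.
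Do this for all crossed edges. Choose the open discs between the rails so thin
that they are pairwise disjoint and meet the graph and the lines only in the
rungs.

\item[Step 3.] Join any two consecutive vertices on a line by an edge along that
line, unless this edge is already present.

\item[Step 4.] While the graph is disconnected, join two components by a path of
length two inside a face. Then, while there is a cut vertex $z$, take consecutive
edges $zx,zy$ from different blocks, and join $x$ and $y$ by a path of length two
in the face between them. The faces used here are not bounded by a cycle, so they
are inner faces outside the ladders. Now every face is bounded by a cycle. In each
inner face outside the ladders, place a new vertex and join it to all vertices of
the face. Call the result $H$.

\item[Step 5.] In each ladder, delete the rungs and restore $e$. Add the edges
$ua_i$ and $ub_i$ for $2\le i\le m$, drawn between the rails so that they cross
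$R_1,\dots,R_{i-1}$ once each, in this order. Call the result $T$.
\end{description}

An edge of $T$ is \emph{short} if it belongs to $H$, and \emph{long} otherwise.
Thus the edges of $H$ are the short edges and the rungs.

\begin{lemma}\label{lem:augment}
The graphs $H$ and $T$ are simple and have the following properties.
\begin{enumerate}
\item[(i)] $T$ is a triangulation with outer cycle $\partial\Omega$, and no chord
has both ends on one side of $\Omega$.
\item[(ii)] For each $L\in A$ that meets $\Omega$, the set $L\cap\Omega$ is an
induced path of $H$, possibly a single vertex.
\item[(iii)] No line of $A$ strictly separates the ends of an edge of $H$.
\item[(iv)] Every face of $H$ incident to a loose vertex is a triangle.
\item[(v)] Every sliding vertex has neighbors in $T$ strictly on both sides of its
line.
\item[(vi)] In a ladder, $R_j$ strictly separates the vertices $a_i,b_i$ with $i<j$
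from those with $i>j$.
\end{enumerate}
\end{lemma}

\begin{proof}
An edge with both ends on a line lies on that line. This holds for $G$ by
definition, and it clearly holds for straight edges. It holds for rail edges
because the contacts of $e$ are not intersections and lie on different lines.
After Step~3 the graph covers all lines within $\Omega$. The vertices added in
Step~4 are therefore loose, and each edge added there has such an endpoint. This
proves~(ii). No line crosses the interior of an edge of $H$, which gives~(iii).

Step~1 creates no parallel edges, by the condition on the sides of $\Omega$.
Neither does Step~3, by the first sentence of this proof. For the same reasons,
these steps do not join the ends of a crossed edge. The edges added in Steps~2
and~4 have a new endpoint, and $u$ is not adjacent in $H$ to $a_i$ or $b_i$ for
$2\le i\le m$. So both graphs are simple.

The faces of $T$ within a ladder are the triangles $ua_ia_{i+1}$ and
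$ub_ib_{i+1}$, $1\le i\le m$. All other inner faces are triangles by Step~4. A
chord of $T$ is an edge of $G$ or a straight segment through the interior of
$\Omega$. This proves~(i). The only inner faces of $H$ that are not triangles lie
between two rungs. Their vertices are sliding, which gives~(iv).

A sliding vertex has two edges of $H$ along its line, and at most one of them is a
rung. An edge among these that is not a rung bounds two triangles from Step~4.
Their third vertices lie on opposite sides of the line, which proves~(v).
Finally,~(vi) holds because $e$ meets $R_j$ only in the crossing $c_j$. \qed
\end{proof}

\subsection{Balanced Placements}

For a vertex $v$, let $F(v)$ be the set of points of $\Omega$ that lie on every
line of $A$ through $v$ and, for every other line of $A$, in the closed half-plane
containing $v$. This set is compact and convex. A \emph{placement} $p$ assigns a
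point $p(v)\in F(v)$ to each vertex $v$ of $T$, with $p(v)=v$ if $v$ is pinned. It
is \emph{proper} if $v\notin L$ implies $p(v)\notin L$ for all vertices $v$ and
all $L\in A$. A proper placement keeps each vertex in its cell, on its
pseudosegment or on its intersection. It need not be injective, and it need not
preserve the order of the vertices along a pseudosegment.

Let $p$ be proper. Let $\tau(p)>0$ be the minimum of $1$ and all numbers
$\operatorname{dist}(p(v),L)/\operatorname{diam}\Omega$ with $L\in A$ and
$v\notin L$. For each ordered pair $v,w$ of neighbors in $T$ put
\[
 q_{vw}=\begin{cases}
 p(w)&\text{if $vw$ is short},\\
 p(v)+\tau(p)\,\bigl(p(w)-p(v)\bigr)&\text{if $vw$ is long}.
 \end{cases}
\]
The point $q_{vw}$ lies in $\Omega$. For each line not containing $v$, it lies in
the closed half-plane of $v$, by Lemma~\ref{lem:augment}(iii) and the choice of
$\tau$. For a line $L$ containing $v$, it lies on $L$ if $w$ does, and otherwise
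strictly on the same side as $w$.

We assign a list of \emph{targets} to each vertex $v$ that is not pinned.
\begin{itemize}
\item If $v$ is loose, it has the target $q_{vw}$ for each neighbor $w$.
\item If $v$ is sliding on $L$, it has the target $q_{vw}$ for each neighbor
$w\in L$. In addition, for each pair $w,w'$ of neighbors strictly on opposite
sides of $L$, it has the target $[q_{vw},q_{vw'}]\cap L$.
\end{itemize}
By the preceding remarks, all targets of $v$ lie in $F(v)$. They depend
continuously on the proper placement $p$, and their number $N_v\ge1$ does not
depend on $p$. Let $\Phi_v(p)$ be their average. We call a proper placement $p$
\emph{balanced} if $p(v)=\Phi_v(p)$ for every vertex $v$ that is not pinned.

\begin{lemma}\label{lem:balanced}
There is a balanced placement.
\end{lemma}

\begin{proof}
For $0<\varepsilon<1$, consider the placements that put each non-pinned vertex $v$
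into $(1-\varepsilon)F(v)+\varepsilon v$. They are all proper, and they form a
nonempty compact convex set. Moving each such $v$ to
$(1-\varepsilon)\Phi_v(p)+\varepsilon v$ maps this set continuously to itself. By
Brouwer's theorem there is a proper placement $p_\varepsilon$ with
\begin{equation}\label{eq:fix}
 p_\varepsilon(v)=(1-\varepsilon)\,\Phi_v(p_\varepsilon)+\varepsilon v
 \qquad\text{for all non-pinned }v.
\end{equation}
Choose a sequence $\varepsilon\to0$ along which $p_\varepsilon$ converges to a
placement $p$. If $p$ is proper, then it is balanced by continuity.

To prove that $p$ is proper, let $M\in A$, and let $h$ be an affine function with
zero set $M$. Since $h$ may be replaced by $-h$, it suffices to show that
\[
 Z=\{\,v : h(v)>0\text{ and }h(p(v))=0\,\}
\]
is empty. Clearly $Z$ contains no pinned vertex.

\medskip\noindent\textit{Claim 1.} Let $v\in Z$.
\begin{enumerate}
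\item[(a)] If $v$ is loose and $vw$ is short, then $h(p(w))=0$.
\item[(b)] If $v$ is sliding on $L$ and $vw$ is a short edge on $L$, then
$h(p(w))=0$.
\item[(c)] If $v$ is sliding on $L$, the edges $vw$ and $vw'$ are short, and $L$
strictly separates $w$ from $w'$, then $p(v)\in[p(w),p(w')]$.
\end{enumerate}

The function $h$ is nonnegative on $F(v)$. By~\eqref{eq:fix}, each target
$t_\varepsilon$ of $v$ in $p_\varepsilon$ therefore satisfies
\[
 0\le h(t_\varepsilon)\le\frac{N_v}{1-\varepsilon}\,h(p_\varepsilon(v))
 \longrightarrow0 .
\]
This gives (a) and (b). For (c), take
$t_\varepsilon=[p_\varepsilon(w),p_\varepsilon(w')]\cap L$. We have $L\ne M$ since
$h(v)>0$, so $L\cap M=\{p(v)\}$. Hence $h(t_\varepsilon)\to0$ implies
$t_\varepsilon\to p(v)$, and (c) follows.\hfill$\triangleleft$

\medskip\noindent\textit{Claim 2.} The set $Z$ contains no sliding vertex.

\smallskip
Suppose that it does. Orient $M$, and let $x$ be the last point of $M$ that is the
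image under $p$ of a sliding vertex of $Z$. Among the sliding vertices $b\in Z$
with $p(b)=x$, choose one with $h(b)$ maximum. Let $L$ be its line and $s$ its
pseudosegment. Then $L\cap M=\{x\}$, and $x$ lies in the closure $\overline s$.

Let $a$ be the vertex that follows $b$ on $L$ in the direction of increasing $h$.
It exists because $b\notin\partial\Omega$. We have
\begin{equation}\label{eq:next}
 h(p(a))>0 .
\end{equation}
Indeed, otherwise $a\in Z$. Then $a$ is not pinned, so it is sliding on $L$, with
$p(a)=x$ and $h(a)>h(b)$. This contradicts the choice of $b$.

By~\eqref{eq:next} and Claim~1(b), the edge $ab$ of $H$ is not short. So it is a
rung in the ladder of a crossed edge $e$, and by symmetry we may write $b=b_j$ and
$a=a_j$. We show the following for both $w\in\{b_{j-1},b_{j+1}\}$:
\begin{equation}\label{eq:rail}
 \text{if $h(p(w))=0$, then $w$ is a sliding vertex of $Z$ and $p(w)\ne x$.}
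\end{equation}
Assume that $h(p(w))=0$, and note that $h(w)\ge0$ by
Lemma~\ref{lem:augment}(iii).

Suppose first that $w$ is free. Then $h(w)>0$, so $w\in Z$, and hence $w$ is
loose. Moreover, $w$ is an endpoint of $e$, so $wa$ is an edge of the other rail.
Claim~1(a) now contradicts~\eqref{eq:next}.

Thus $w$ is aligned. It lies on the pseudosegment $s'$ of a contact of $e$ that is
consecutive to $c_j$. Since $e$ does not cut a corner, $\overline s$ and
$\overline{s'}$ are disjoint. As $p(w)\in\overline{s'}$, we get $p(w)\ne x$. Next,
suppose that $w\in M$. The closure of the cell through which the rail edge $bw$
runs contains both $w$ and $x$. Hence no line of $A$ crosses the interior of the
segment $[w,x]\subset M$. This gives $x\in\overline{s'}$, a contradiction.
Therefore $h(w)>0$, so $w\in Z$, and $w$ is sliding. This proves~\eqref{eq:rail}.

By Claim~1(c) and Lemma~\ref{lem:augment}(vi), the point $x$ lies on the segment
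$[p(b_{j-1}),p(b_{j+1})]$. By~\eqref{eq:rail} it is not an end of this segment.
The function $h$ is nonnegative at both ends and vanishes at $x$, so it vanishes
at both ends. By~\eqref{eq:rail} again, $b_{j-1}$ and $b_{j+1}$ are sliding
vertices of $Z$. One of their images comes after $x$ on $M$, which contradicts the
choice of~$x$.\hfill$\triangleleft$

\medskip
So all vertices of $Z$ are loose. Suppose that $Z\ne\emptyset$, and let $W$ be a
connected component of $H[Z]$. Let $w\notin W$ be adjacent to $W$ in $H$. The
connecting edge is short, because rungs have sliding ends. Thus $h(p(w))=0$ by
Claim~1(a), and $h(w)\ge0$ by Lemma~\ref{lem:augment}(iii). Since $w\notin Z$, we
conclude that $w\in M$.

The face of $H-W$ that contains $W$ is the union of $W$ with its incident edges
and faces. These faces are triangles by Lemma~\ref{lem:augment}(iv). Every vertex
on the boundary of the union is therefore adjacent to $W$, and so lies on $M$. As
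the union is a bounded face of $H-W$, its boundary contains a cycle. This
contradicts Lemma~\ref{lem:augment}(ii). Hence $Z=\emptyset$. \qed
\end{proof}

\begin{lemma}\label{lem:planar}
Every balanced placement $p$ is a planar straight-line drawing of $T$ whose
triangles tile $\Omega$.
\end{lemma}

\begin{proof}
We apply Theorem~\ref{thm:floater}. Its conditions on the outer cycle and the
chords hold by Lemma~\ref{lem:augment}(i), since the outer vertices are pinned.
For each interior vertex $v$ we need coefficients $\lambda_w>0$ such that
\begin{equation}\label{eq:convex}
 \sum_{w:\,vw\in E(T)}\lambda_w\bigl(p(w)-p(v)\bigr)=0 .
\end{equation}

Let $v$ be loose or sliding. For each target $t$, the vector $t-p(v)$ is a
combination, with positive coefficients, of the vectors $p(w)-p(v)$ for the one or
two neighbors $w$ that define $t$. Every neighbor takes part in some target; for
sliding vertices this follows from Lemma~\ref{lem:augment}(v). The vectors
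$t-p(v)$ sum to zero, which gives~\eqref{eq:convex}.

Let $v$ be pinned and interior. Then $v$ is the intersection of two lines $L$ and
$L'$. Its four edges of $H$ along these lines are not rungs, so they belong to
$T$. Since $p$ is proper, it puts the two neighbors on $L$ onto $L$ and strictly
on opposite sides of $L'$, and vice versa. Thus $p(v)$ lies in the interior of the
convex hull of the images of its neighbors. Such a point is a convex combination
of all these images with positive coefficients. \qed
\end{proof}

\subsection{Edges That Do Not Cut Corners}

It remains to check that the drawing meets the lines in the required way.

\begin{lemma}\label{lem:homeo}
For every framed instance $(G,A,\Omega)$ there is a homeomorphism of the plane
that fixes all points outside the interior of $\Omega$, maps each line of $A$ onto
itself, and maps each edge of $G$ onto a segment.
\end{lemma}

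\begin{proof}
Let $p$ be the drawing of $T$ given by Lemmas~\ref{lem:balanced}
and~\ref{lem:planar}. Consider a triangle $ua_ia_{i+1}$, $1\le i\le m$, of a
ladder. By Lemma~\ref{lem:augment}(vi) and since $p$ is proper, each of
$R_1,\dots,R_i$ meets its image in a segment from the side $p(u)p(a_i)$ to the
interior of the side $p(u)p(a_{i+1})$. The segment on $R_i$ starts at $p(a_i)$,
and the other segments contain no corner of the triangle.

These segments are pairwise disjoint. A common point would be an intersection in
$\Omega$, and hence the image of a pinned vertex, whereas the triangle contains no
vertices other than its corners. So the segments meet both sides in the same
order. By induction on $i$, the side from $p(u)$ to $p(a_{i+1})$ crosses
$R_1,\dots,R_i$ in this order, just as the edge $ua_{i+1}$ does. The same holds
for the triangles $ub_ib_{i+1}$.

We can therefore define a map $f$ as follows. It agrees with $p$ on the vertices,
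and it is the identity on $\partial\Omega$. It maps each other edge of $T$
homeomorphically onto its segment, taking each crossing with a line to the
crossing with the same line. Within a ladder triangle, it maps each piece of a
rung homeomorphically onto the corresponding segment described above. The rest of
$\Omega$ consists of open discs, and $f$ maps their boundaries onto the boundaries
of the corresponding regions of the drawing. Extend $f$ over these discs by the
Schoenflies theorem, and by the identity outside $\Omega$. The result is a
homeomorphism of the plane.

For $L\in A$, the path $L\cap\Omega$ consists of short edges and rungs, all of
which are mapped into $L$. Its ends are fixed, so $f(L)=L$. Each edge of $G$ is an
edge of $T$, or lies on a line of $A$, or is a segment in $\partial\Omega$. In all
three cases its image is a segment. \qed
\end{proof}

\begin{theorem}\label{thm:main}
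Let $(G,\cA)$ be an aligned graph in which no edge cuts a corner. Then $(G,\cA)$
has an aligned drawing $(\Gamma,A)$ for every realization $A$ of $\cA$.
\end{theorem}

\begin{proof}
Apply a homeomorphism that takes $\cA$ to $A$. Any convex polygon that contains
the image of $G$ in its interior gives a framed instance. Now apply
Lemma~\ref{lem:homeo}. \qed
\end{proof}

The next theorem extends the result of~\cite{MRR} on prescribed outer faces from
one pseudoline to arbitrary arrangements. The edges of the outer cycle may cut
corners. The condition on chords is clearly necessary, and it holds automatically
for a strictly convex drawing.

\begin{theorem}\label{thm:outer}
Let $(G,\cA)$ be an aligned graph whose outer face is bounded by a cycle $O$, and
suppose that no edge of $E(G)\setminus E(O)$ cuts a corner. Let $(\Gamma_O,A)$ be
an aligned drawing of $(O,\cA)$ as a convex polygon such that no chord has both
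ends on one side. Then $(\Gamma_O,A)$ extends to an aligned drawing of $(G,\cA)$.
\end{theorem}

\begin{proof}
A homeomorphism that takes $(O,\cA)$ to $(\Gamma_O,A)$ turns $(G,\cA)$ into a
framed instance with $\partial\Omega=\Gamma_O$. Apply Lemma~\ref{lem:homeo}. \qed
\end{proof}

\subsection{Alignment Complexity $(1,0,0)$}

\begin{theorem}\label{thm:100}
For every $k\ge 1$, every $k$-aligned graph $(G,\cA)$ of alignment complexity
$(1,0,0)$ has an aligned drawing on every realization of $\cA$.
\end{theorem}

\begin{proof}
A crossed edge has two free endpoints and is crossed by only one pseudoline. It
thus has a single contact, which is not an intersection. So no edge cuts a corner,
and Theorem~\ref{thm:main} applies. \qed
\end{proof}

\begin{theorem}\label{thm:classification}
All $k$-aligned graphs of alignment complexity $(l_0,l_1,l_2)$ with a stretchable
arrangement have an aligned drawing if and only if
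\begin{enumerate}
\item[(i)] $k=1$, or
\item[(ii)] $k=2$, $l_0\le1$ and $l_1\le0$, or
\item[(iii)] $k\ge3$, $l_0\le1$, $l_1\le0$ and $l_2\le0$.
\end{enumerate}
The same characterization holds for the aligned graphs on any one fixed simple
stretchable arrangement of $k$ pseudolines.
\end{theorem}

\begin{proof}
A non-aligned edge that is $i$-anchored and $l$-crossed meets at least $i+l$
different pseudolines, so $i+l\le k$. In each of the three cases, every crossed
edge is therefore $0$-anchored and $1$-crossed, and Theorem~\ref{thm:main} applies
as before. In all other cases, either $k\ge2$ and the class contains complexity
$(2,\bot,\bot)$ or $(\bot,1,\bot)$, or $k\ge3$ and it contains complexity
$(\bot,\bot,1)$. Then Theorem~\ref{thm:negative} provides a counterexample on
every simple stretchable arrangement. \qed
\end{proof}

\section{Conclusion}

An aligned graph in which no edge cuts a corner can be drawn on every realization
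of its arrangement. This yields drawings for alignment complexity $(1,0,0)$, and
for three or more pseudolines no entry of this triple can be increased. Our
condition is not necessary for an individual instance. For example, the
counterclockwise aligned graphs of~\cite{RRS} are drawable although some of their
edges may cut corners. Moreover, our proof rests on Brouwer's theorem and does not
give an efficient construction. We close with two questions.

\begin{enumerate}
\item Can the drawings of Theorem~\ref{thm:main} be computed in polynomial time
when a realization with rational coefficients is given?
\item How hard is it to decide whether an aligned graph has a drawing on a given
realization? This is the second question of~\cite{MRR}. By
Theorem~\ref{thm:main}, the answer for an instance can be negative only if some
edge cuts a corner, so the number of such edges is a natural parameter.
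\end{enumerate}

\end{document}
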